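\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Betti numbers of chordal graphs]{Simplicial vertices and Betti numbers of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf 2020 Mathematics Subject Classification:} Primary 13D02, 13F55; Secondary 05E45.\\
{\bf Keywords:} edge ideal, chordal graph, Betti sequence, $f$-vector, chordal clutter.}

\begin{abstract}
A theorem of Hibi, Kimura and Murai states that the total Betti numbers of the edge ideal of a chordal graph form the $f$-vector of a simplicial complex. We give a short proof, whose algebraic part consists of one exact sequence and one localization. The argument also shows that the complex can be chosen to be a cone, and it applies to all chordal clutters.
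\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field and $S=K[x_1,\dots,x_n]$. For a proper monomial ideal $I$ of $S$, put $\beta_i(I)=\dim_K\Tor_i^S(I,K)$. The list $\beta(I)=(\beta_0(I),\beta_1(I),\dots)$ of the nonzero values is the \emph{Betti sequence} of $I$. For a finite simplicial complex $\Delta$, let $f_i$ count the faces with $i+1$ elements. The list $f(\Delta)=(f_0,f_1,\dots)$ of the nonzero values is the \emph{$f$-vector} of $\Delta$.

Every $f$-vector of an acyclic complex occurs as the Betti sequence of a monomial ideal, by work of Peeva and Velasco \cite{PV}. A Betti sequence need not be an $f$-vector, however: the edge ideal of the hexagon, with Betti sequence $(6,9,6,2)$, is a counterexample \cite{HKM}. Hibi, Kimura and Murai \cite[Theorem 2.1]{HKM} proved that no chordal graph gives a counterexample. Later Katth\"an \cite[Theorem 4.1]{Kat} showed that the Betti sequence of a squarefree monomial ideal is the $f$-vector of a cone whenever the minimal resolution is a multigraded DG algebra. This does not recover the chordal case, because the path on six vertices fails the hypothesis \cite[Example 3.8]{Kat}.

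The proof in \cite{HKM} removes one edge at a time. It imports a recursive formula of H\`a and Van Tuyl \cite[Theorem 5.8]{HV}, which contains a binomial convolution of Betti numbers. A second convolution is bounded by combining Hochster's formula, an inequality for colon ideals and a tensor product of resolutions. The convolutions are then realized by iterated cones and placed inside a compressed complex.

Our aim is to prove the theorem without these computations. We remove a simplicial vertex, and we allow variables among the generators of the ideal. One exact sequence then expresses the Betti numbers through those of a single smaller ideal $J$ and of some colon ideals $J:u$. The induction hypothesis applies to the colon ideals as they stand, so their Betti numbers never have to be calculated. From \cite{HKM} we keep the inequality for colon ideals, which we prove again, and the idea of coning over a compressed subcomplex. The formula of H\`a and Van Tuyl, Hochster's formula, the tensor product and the convolutions all drop out. Apart from basic homological algebra, we quote only the theorems of Dirac and of Kruskal and Katona, both of which are also used in \cite{HKM}.

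Section 1 recalls what is needed about $f$-vectors. Section 2 contains the proof of the theorem. Section 3, on which that proof does not depend, strengthens the conclusion and extends it to chordal clutters.

\section{Betti sequences and compressed complexes}

All simplicial complexes are finite and contain the empty face. An \emph{$f$-polynomial} is a polynomial of the form $\sum_{F\in\Delta}t^{|F|}$, where $\Delta$ is a simplicial complex. For a proper monomial ideal $I\subset S$ we set
\[
P_I=\sum_{i\ge0}\dim_K\Tor_i^S(S/I,K)\,t^i=1+\sum_{i\ge0}\beta_i(I)\,t^{i+1}.
\]
Thus $\beta(I)$ is an $f$-vector exactly when $P_I$ is an $f$-polynomial. We write $g\le f$ if $f-g$ has no negative coefficient.

Order the $i$-element sets of positive integers so that $F$ precedes $F'$ when the largest element of their symmetric difference lies in $F'$. For an $f$-polynomial $f=\sum_i a_it^i$, let $C(f)$ consist of the first $a_i$ sets of size $i$, for every $i\ge0$. The Kruskal--Katona theorem (see \cite[Chapter II, Section 2]{St}) asserts that \emph{$C(f)$ is a simplicial complex}. It is called the compressed complex of $f$. The following consequence is the coning step of \cite{HKM}.

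\begin{Lemma}\label{cone}
If $f,g_1,\dots,g_k$ are $f$-polynomials and $g_j\le f$ for all $j$, then $f+t(g_1+\dots+g_k)$ is an $f$-polynomial.
\end{Lemma}

\begin{proof}
By construction $C(g_j)\subset C(f)$. Hence, for new vertices $y_1,\dots,y_k$, the family
\[
C(f)\cup\bigcup_{j=1}^k\{F\cup\{y_j\}:F\in C(g_j)\}
\]
is closed under taking subsets. Its faces are counted by the stated polynomial.
\end{proof}

\section{Edge ideals of chordal graphs}

Let $G$ be a simple graph whose vertex set $V$ is a set of variables of $S$. Its \emph{edge ideal} is $I(G)=(xy:\{x,y\}\text{ is an edge of }G)$. We write $N_G(x)$ for the set of neighbors of $x$. The graph is \emph{chordal} if it has no induced cycle of length at least four, a property that passes to induced subgraphs. By Dirac's theorem \cite{Di}, every chordal graph with $V\ne\emptyset$ has a \emph{simplicial vertex}, that is, a vertex whose neighbors are pairwise adjacent.

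\begin{Theorem}[Hibi, Kimura and Murai]\label{main}
Over any field, the Betti sequence of the edge ideal of a chordal graph is the $f$-vector of a simplicial complex.
\end{Theorem}

We need two lemmas. In the first, $k=0$ and $u_j=1$ are allowed.

\begin{Lemma}\label{split}
Let $J\subset S$ be a proper monomial ideal and $v$ a variable dividing no minimal generator of $J$. Let $u_1,\dots,u_k$ be monomials outside $J$ such that $\lcm(u_i,u_j)\in J$ for $i\ne j$. Then $I=J+(vu_1,\dots,vu_k)$ satisfies
\[
P_I=P_J+t\sum_{j=1}^kP_{J:u_j}.
\]
\end{Lemma}

\begin{proof}
Multiplication by $u_j$ identifies $S/(J:u_j)$ with the subspace of $S/J$ spanned by the monomials outside $J$ that are divisible by $u_j$. No monomial outside $J$ is divisible by two of the $u_j$. So the map
\[
\varphi\colon M=\bigoplus_{j=1}^kS/(J:u_j)\longrightarrow S/J,\qquad (a_j)\longmapsto\sum_j a_ju_j,
\]
is injective. Since $v$ is a nonzerodivisor on $S/J$, the sequence
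\[
0\longrightarrow M\xrightarrow{\ v\varphi\ }S/J\longrightarrow S/I\longrightarrow0
\]
is exact. As $v$ annihilates $K$, the map $v\varphi$ induces zero on $\Tor^S_i(-,K)$. The long exact sequence therefore breaks into the pieces
\[
0\to\Tor_i^S(S/J,K)\to\Tor_i^S(S/I,K)\to\Tor_{i-1}^S(M,K)\to0,
\]
and we take dimensions.
\end{proof}

\begin{Lemma}\label{colon}
If $J\subset S$ is a squarefree monomial ideal and $u\notin J$ is a monomial, then $P_{J:u}\le P_J$.
\end{Lemma}

\begin{proof}
Let $\mathfrak p$ be the prime ideal generated by the variables that do not divide $u$. Since $J$ is squarefree, $J:u$ is generated by monomials in these variables. Its minimal resolution is thus extended from the polynomial ring in these variables, so the minimal resolution of $S/(J:u)$ has entries in $\mathfrak p$ and remains minimal over $S_{\mathfrak p}$. Now $u$ is a unit of $S_{\mathfrak p}$, so $(S/J)_{\mathfrak p}=(S/(J:u))_{\mathfrak p}$. Localizing the minimal resolution of $S/J$ therefore gives another free resolution of this module, and its ranks are at least those of the minimal one.
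\end{proof}

\begin{Remark}
Lemma \ref{colon}, for a variable $u$, is \cite[Lemma 2.6(a)]{HKM}. The idea that a spare factor such as $v$ forces a mapping cone to be minimal appears in Sharifan \cite[Theorem 2.4]{Sh}, where one generator is adjoined at a time. For graphs, Lemma \ref{split} amounts to the formula of \cite{HV} summed over the edges at a simplicial vertex, with the colon ideals left unexpanded. Its topological counterpart is Engstr\"om's wedge decomposition of an independence complex at a simplicial vertex \cite{En}.
\end{Remark}

\begin{Example}
Let $G$ have the edges $va,vb,ab,ac,bc$, and let $J=(ab,ac,bc)$. Then $J:a=(b,c)$ and $J:b=(a,c)$, so Lemma \ref{split} gives
\[
P_{I(G)}=(1+3t+2t^2)+2t(1+t)^2=1+5t+6t^2+2t^3.
\]
The complex produced by Lemma \ref{cone} has the facets $\{1,3\}$, $\{1,2,y_1\}$ and $\{1,2,y_2\}$. Its $f$-vector is $(5,6,2)$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{main}]
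We show by induction on $|V|$ that $P_I$ is an $f$-polynomial for every ideal
\[
I=I(G)+(A),\qquad G\text{ chordal on }V,\quad A\subset V.
\]
The theorem is the case $A=\emptyset$. If $V=\emptyset$, then $P_I=1$, which is the $f$-polynomial of $\{\emptyset\}$.

Otherwise choose a simplicial vertex $v$ of $G$, and put
\[
H=G-v,\qquad B=A\setminus\{v\},\qquad J=I(H)+(B).
\]
If $v\in A$, let $k=1$ and $u_1=1$. If $v\notin A$, let $u_1,\dots,u_k$ be the neighbors of $v$ outside $A$. In both cases $I=J+(vu_1,\dots,vu_k)$ and $u_j\notin J$. Moreover $u_iu_j\in I(H)$ for $i\ne j$, because $v$ is simplicial. By Lemmas \ref{split} and \ref{colon},
\[
P_I=P_J+t\sum_{j=1}^kP_{J:u_j},\qquad P_{J:u_j}\le P_J.
\]
The ideal $J:u_j$ equals $J$ in the first case and $I(H)+(B\cup N_H(u_j))$ in the second. Hence $P_J$ and all $P_{J:u_j}$ are $f$-polynomials, by the induction hypothesis for $H$. Lemma \ref{cone} now shows that $P_I$ is an $f$-polynomial.
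\end{proof}

\section{Chordal clutters and acyclic complexes}

A \emph{clutter} $\mathcal C$ on a set $V$ of variables is a family of pairwise incomparable subsets of $V$, called \emph{circuits}. The corresponding squarefree monomials minimally generate an ideal $I(\mathcal C)$. For $v\in V$, the \emph{deletion} $\mathcal C\setminus v$ is the clutter on $V\setminus\{v\}$ formed by the circuits avoiding $v$. The \emph{contraction} $\mathcal C/v$ is the clutter on $V\setminus\{v\}$ whose ideal is $I(\mathcal C):v$. A \emph{minor} is the result of a sequence, possibly empty, of these operations.

Following Woodroofe \cite[Section 4]{Wo}, call $v$ \emph{simplicial} if, for any two distinct circuits $e,e'$ containing $v$, the set $(e\cup e')\setminus\{v\}$ contains a circuit. Call $\mathcal C$ \emph{chordal} if every minor with at least one vertex has a simplicial vertex. Chordal graphs and the circuit clutters of matroids are examples \cite[Section 4]{Wo}.

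\begin{Theorem}\label{clutter}
Let $\mathcal C$ be a chordal clutter whose ideal $I=I(\mathcal C)$ is nonzero and proper. Then $\beta(I)$ is the $f$-vector of a cone, and hence of an acyclic simplicial complex. In particular, this holds for every chordal graph with at least one edge.
\end{Theorem}

\begin{proof}
Taking a cone multiplies the $f$-polynomial by $1+t$. So we must show that $P_I/(1+t)$ is an $f$-polynomial, which we do by induction on $|V|$.

The hypothesis on $I$ forces $V\ne\emptyset$. Let $v$ be a simplicial vertex, let $vu_1,\dots,vu_k$ be the minimal generators of $I$ divisible by $v$, and put $J=I(\mathcal C\setminus v)$. Then $u_j\notin J$ by minimality, and $\lcm(u_i,u_j)\in J$ for $i\ne j$ because $v$ is simplicial. If $J=0$, this gives $k=1$, so $I$ is principal and $P_I=1+t$.

If $J\ne0$, then $J$ and the $J:u_j$ are nonzero proper ideals of minors with fewer vertices. By induction, $P_J=(1+t)f$ and $P_{J:u_j}=(1+t)g_j$ for some $f$-polynomials $f$ and $g_j$. Over a Noetherian local ring $R$, any finite free resolution is the direct sum of the minimal one and shifts of the complex $0\to R\xrightarrow{1}R\to0$ \cite[Theorem 20.2]{Ei}. Applied to the two resolutions in the proof of Lemma \ref{colon}, this shows that $P_J-P_{J:u_j}$ is a sum of terms $t^i(1+t)$. Hence $g_j\le f$. Lemma \ref{split} gives
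\[
P_I/(1+t)=f+t(g_1+\dots+g_k),
\]
and this is an $f$-polynomial by Lemma \ref{cone}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Di} G. A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} {\bf 25} (1961), 71--76.

\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{En} A. Engstr\"om, Complexes of directed trees and independence complexes, \emph{Discrete Math.} {\bf 309} (2009), 3299--3309.

\bibitem{HV} H. T. H\`a and A. Van Tuyl, Monomial ideals, edge ideals of hypergraphs, and their graded Betti numbers, \emph{J. Algebraic Combin.} {\bf 27} (2008), 215--245.

\bibitem{HKM} T. Hibi, K. Kimura and S. Murai, Betti numbers of chordal graphs and $f$-vectors of simplicial complexes, arXiv:0907.4839.

\bibitem{Kat} L. Katth\"an, The structure of DGA resolutions of monomial ideals, arXiv:1610.06526.

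\bibitem{PV} I. Peeva and M. Velasco, Frames and degenerations of monomial resolutions, \emph{Trans. Amer. Math. Soc.} {\bf 363} (2011), 2029--2046.

\bibitem{Sh} L. Sharifan, Minimal free resolution of monomial ideals by iterated mapping cone, arXiv:1708.08370.

\bibitem{St} R. P. Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, 1996.

\bibitem{Wo} R. Woodroofe, Chordal and sequentially Cohen--Macaulay clutters, \emph{Electron. J. Combin.} {\bf 18} (2011), Paper 208; arXiv:0911.4697.

\end{thebibliography}
\end{document}
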